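\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\tE}{{\tilde{\mathcal E}}}
\newcommand{\tA}{{\tilde A}}
\newcommand{\tC}{{\tilde C}}
\newcommand{\tM}{{\tilde M}}
\newcommand{\ta}{{\tilde a}}
\newcommand{\tc}{{\tilde c}}
\newcommand{\tpsi}{{\tilde\psi}}

\begin{document}

\title[Separability via the Yoneda lemma]{Separability of induction functors for entwined modules via the Yoneda lemma}
\author{Claude}
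\date{Autonomous unpublished manuscript}

\begin{abstract}
Brzezi\'nski characterised the separability of the two adjoint functors attached to a morphism of entwining structures by total integrability and total cointegrability. We derive both criteria, in both directions, from a single Yoneda-type lemma.
\end{abstract}
\maketitle

\section{Introduction}

\noindent An admissible morphism of entwining structures $(A,C)_\psi\to(\tA,\tC)_\tpsi$ gives an adjoint pair $F=-\ot_A\tA$, $G=-\square_\tC C$ between categories of entwined modules. The main theorem of \cite{Brz}, Theorem~3.4 there, says that under an exactness hypothesis $F$ is separable exactly when the morphism is totally integrable, and $G$ is separable exactly when it is totally cointegrable. It extends results of \cite{CIMZ} on Doi--Hopf modules. Our purpose is to give a short proof of this theorem.

The argument in \cite{Brz} builds a retraction of the unit from an integral and verifies its properties one at a time. A second series of computations gives the converse, and the statement about $G$ is left to duality. Forgetful functors are treated by similar computations in \cite{BCMZ}. G\'omez-Torrecillas \cite{GT} extended the criteria to morphisms of corings. His approach first develops associativity rules for cotensor products and the transport of bicomodule structures along functors and natural transformations. It treats the two functors in turn, and ends with splittings of bicomodule maps, which still have to be translated into integrals.

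We use the following observation. After composing with an obvious map, a natural transformation $GF\to 1$ or $1\to FG$ becomes a natural map whose \emph{source depends only on the coaction} and whose \emph{target depends only on the action}. Such maps correspond to linear maps, their symbols, which are subject to no conditions at all. Separability amounts to four equations between such maps, and the symbols of these equations are the four axioms of total (co)integrability. Necessity and sufficiency are therefore proved together, and the same lemma serves for $F$ and for $G$ without being dualised. No corings, bicomodules or iterated cotensor products are needed.

The ingredients of the lemma are standard: passage to mates under an adjunction, and the Yoneda lemma. Evaluation at $A\ot C$ and the resulting formulae for the splittings are those of \cite{Brz,BCMZ,CIMZ}. For forgetful functors the lemma is the familiar description of their endomorphisms by Koppinen's smash product $\Hom(C,A)$ \cite{Kop}; a related computation for corings is in \cite{BV}. What we add is the version for two arbitrary functors and its use to replace the verifications.

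Over a field, Theorem~\ref{thm.main} gives \cite[Theorem~3.4]{Brz} exactly as printed, and shows that the ``only if'' parts need no exactness hypothesis. We work over any commutative ring, where two points in the printed statement have to be made precise.
\begin{itemize}
\item One axiom of integrability is applied in \cite{Brz} with an extra tensor factor, and we state it in that form. This is unavoidable, since otherwise the theorem is false over $\Z$ (Example~\ref{ex.counter}).
\item The hypothesis for the separability of $G$ concerns a kernel. We form it in the category of entwined modules, as the duality invoked in \cite{Brz} requires. We also cover kernels formed in $k$-modules when $\tC$ is flat over $k$ or $\tA$ is flat over $A$, the latter being the sufficient condition given in \cite{Brz}. We do not settle that reading in general.
\end{itemize}

Section~2 fixes the setting, Section~3 contains the lemma, and Section~4 the theorem and its proof. Section~5 deals with the two points above and is not used in the proof.

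Throughout, $k$ is a commutative ring and $\ot=\ot_k$. Algebras are associative and unital, and coalgebras are coassociative and counital. We write $\M_k$, $\M_A$, $\M^C$ for the categories of $k$-modules, right $A$-modules and right $C$-comodules. Coproducts and coactions are written $\Delta(c)=c\sw1\ot c\sw2$ and $\rho^M(m)=m\sw0\ot m\sw1$, and $\eps$ is a counit. The cotensor product $V\square_C W$ is the equaliser in $\M_k$ of the two maps $V\ot W\to V\ot C\ot W$ given by the coactions. Summation signs are omitted, also for elements of cotensor products.

\section{Preliminaries on entwined modules and induction functors}

\noindent The notions in this section come from \cite{BM,Brz:mod,Brz}.

\begin{definition}
An \emph{entwining structure} $(A,C)_\psi$ is an algebra $A$, a coalgebra $C$ and a linear map $\psi:C\ot A\to A\ot C$, $c\ot a\mapsto a_\alpha\ot c^\alpha$, such that
\begin{align*}
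(ab)_\alpha\ot c^\alpha&=a_\alpha b_\beta\ot c^{\alpha\beta}, & 1_\alpha\ot c^\alpha&=1\ot c,\\
a_\alpha\ot\Delta(c^\alpha)&=a_{\alpha\beta}\ot c\sw1^\beta\ot c\sw2^\alpha, & a_\alpha\eps(c^\alpha)&=\eps(c)a .
\end{align*}
An \emph{entwined module} is a right $A$-module and right $C$-comodule $M$ with $\rho^M(m\cdot a)=m\sw0\cdot a_\alpha\ot m\sw1^\alpha$. With the $A$-linear $C$-colinear maps these form a category $\E=\M_A^C(\psi)$.
\end{definition}

If $N\in\M_A$, then $N\ot C$ lies in $\E$, with coaction $N\ot\Delta$ and action $(n\ot c)\cdot a=n\cdot a_\alpha\ot c^\alpha$. If $V\in\M^C$, then $V\ot A$ lies in $\E$, with the free action and coaction $v\ot a\mapsto v\sw0\ot\psi(v\sw1\ot a)$. The map $N\ot\eps:N\ot C\to N$ is $A$-linear, and $\rho^M:M\to M\ot C$ is a morphism in $\E$ for each $M\in\E$.

A \emph{morphism} $(f,g):(A,C)_\psi\to(\tA,\tC)_\tpsi$ consists of an algebra map $f$ and a coalgebra map $g$ with $(f\ot g)\psi=\tpsi(g\ot f)$. Put $\tE=\M_\tA^\tC(\tpsi)$. Regard $\tA$-modules as $A$-modules through $f$, and $C$-comodules as $\tC$-comodules through $g$, and set
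\[
P(V)=(V\ot\tA)\square_\tC C\quad(V\in\M^C),\qquad
Q(N)=(N\ot C)\ot_A\tA\quad(N\in\M_\tA).
\]

\begin{definition}\label{def.adm}
The morphism $(f,g)$ is \emph{admissible} if the following canonical maps are bijective:

(i) $(\tM\square_\tC C)\ot C\to\tM\square_\tC(C\ot C)$, for every $\tM\in\tE$;

(ii) $N\ot P(C)\to P(N\ot C)$, for every $N\in\M_A$.
\end{definition}

Condition (i) says that tensoring with $C$ preserves the equaliser $\tM\square_\tC C$. For $\tM=C\ot\tA$ it gives $C\ot P(C)=P(C\ot C)$.

From now on $(f,g)$ is admissible. It defines functors \cite[Section~3]{Brz:mod}
\[
F=-\ot_A\tA:\E\to\tE,\qquad G=-\square_\tC C:\tE\to\E .
\]
Here $FM$ has the obvious action and the coaction $m\ot\ta\mapsto m\sw0\ot\ta_\alpha\ot g(m\sw1)^\alpha$, while $G\tM$ has the coaction $\tM\ot\Delta$ and the action it inherits from $\tM\ot C$. Morphisms $FM\to\tM$ and morphisms $M\to G\tM$ both correspond to $A$-linear $\tC$-colinear maps $M\to\tM$. Thus $F$ is left adjoint to $G$, with unit and counit
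\[
\Phi_M(m)=m\sw0\ot1\ot m\sw1,\qquad \Psi_\tM(m\ot c\ot\ta)=\eps(c)\,m\cdot\ta .
\]

Since $P(V)=GF(V\ot A)$ and $Q(N)=F(N\ot C)$, the functors $P$ and $Q$ take values in $\E$ and $\tE$. Apply $G$ to the sequence defining $M\ot_A\tA$, and $F$ to the sequence defining $\tM\square_\tC C$. This gives natural sequences in $\E$ and $\tE$, each with zero composite:
\[
P(M\ot A)\xrightarrow{\,d_M\,}P(M)\xrightarrow{\,p_M\,}GFM,\qquad
FG\tM\xrightarrow{\,j_\tM\,}Q(\tM)\xrightarrow{\,e_\tM\,}Q(\tM\ot\tC).
\]
We also name three maps, which are natural in $V\in\M^C$ and $N\in\M_\tA$:
\begin{align*}
\eta_V&:V\to P(V), & v&\mapsto v\sw0\ot1\ot v\sw1,\\
\kappa_N&:Q(N)\to N, & n\ot c\ot\ta&\mapsto\eps(c)\,n\cdot\ta,\\
\delta_N&:Q(N)\to Q(N\ot\tC), & n\ot c\ot\ta&\mapsto n\ot g(c\sw1)\ot c\sw2\ot\ta .
\end{align*}
In this notation $\Phi=p\eta$, $\Psi=\kappa j$, $e_\tM=Q(\rho^\tM)-\delta_\tM$, and
\[
d_M(m\ot a\ot\ta\ot c)=m\cdot a\ot\ta\ot c-m\ot f(a)\ta\ot c .
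\]

\section{Operations on entwined modules}

\noindent Let $(A,C)_\psi$ be any entwining structure, and let $X:\M^C\to\M_k$ and $Y:\M_A\to\M_k$ be $k$-linear functors. For $n\in N\in\M_A$, $x\in X(C)$ and $y\in Y(A)$ put
\[
n\ot x=X(c\mapsto n\ot c)(x)\in X(N\ot C),\qquad n\cdot y=Y(a\mapsto n\cdot a)(y)\in Y(N).
\]

\begin{definition}
An \emph{operation} from $X$ to $Y$ is a family of $k$-linear maps $\theta_M:X(M)\to Y(M)$ that is natural in $M\in\E$. Its \emph{reduction} is the family
\[
\theta^\flat_N=Y(N\ot\eps)\circ\theta_{N\ot C}:X(N\ot C)\to Y(N)\qquad(N\in\M_A).
\]
Its \emph{symbol} is the map $\hat\theta:X(C)\to Y(A)$, $x\mapsto\theta^\flat_A(1\ot x)$.
\end{definition}

\begin{lemma}\label{lem}
\emph{(1)} Reduction is a bijection from operations to families $X(N\ot C)\to Y(N)$ natural in $N\in\M_A$, and $\theta_M=\theta^\flat_M\circ X(\rho^M)$.

\emph{(2)} Suppose that $N\ot X(C)\to X(N\ot C)$ is bijective for all $N\in\M_A$. Then every $k$-linear map $X(C)\to Y(A)$ is the symbol of exactly one operation, and $\theta^\flat_N(n\ot x)=n\cdot\hat\theta(x)$.
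\end{lemma}

\begin{proof}
(1) Naturality of $\theta$ with respect to $\rho^M$ gives
\[
\theta^\flat_M\,X(\rho^M)=Y(M\ot\eps)\,Y(\rho^M)\,\theta_M=\theta_M .
\]
Conversely, a natural family $\tau$ defines the operation $\tau_MX(\rho^M)$. By naturality of $\tau$ with respect to $N\ot\eps$, its reduction is
\[
Y(N\ot\eps)\,\tau_{N\ot C}\,X(N\ot\Delta)=\tau_N\,X(N\ot\eps\ot C)\,X(N\ot\Delta)=\tau_N .
\]

(2) Naturality with respect to $A\to N$, $a\mapsto n\cdot a$, forces $\tau_N(n\ot x)=n\cdot\tau_A(1\ot x)$. Conversely, for any linear $\sigma:X(C)\to Y(A)$, the formula $\tau_N(n\ot x)=n\cdot\sigma(x)$ defines a natural family with $\tau_A(1\ot x)=\sigma(x)$. Now apply (1).
\end{proof}

The hypothesis of (2) holds for the forgetful functor $X(V)=V$, and for $X=P$ it is Definition~\ref{def.adm}(ii). Two rules for symbols follow directly from the definition.

(S1) Let $\alpha:X'\to X$ be natural on $\M^C$ and $\beta:Y\to Y'$ natural on $\M_A$. Then $\beta\theta\alpha$ has symbol $\beta_A\hat\theta\alpha_C$. Likewise $\theta\ot C$ has symbol $\hat\theta\ot C$, and the identity $M\to M$ has symbol $c\mapsto\eps(c)1$.

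(S2) The operation $Y(\rho^M)\theta_M$ from $X$ to $Y(-\ot C)$ has symbol $x\mapsto\theta_{A\ot C}(1\ot x)$, because $(A\ot\eps\ot C)\rho^{A\ot C}=\id$.

\section{Separability of the induction functor and its adjoint}

\noindent A functor is \emph{separable} \cite{NVV} if the maps it induces on sets of morphisms have a natural retraction. Like the earlier proofs, ours starts from the following result of \cite{Raf,Rio}.

\begin{theorem}\label{thm.raf}
Let $F$ be left adjoint to $G$, with unit $\Phi$ and counit $\Psi$. Then $F$ is separable if and only if $\nu\Phi=\id$ for some natural transformation $\nu:GF\to1$, and $G$ is separable if and only if $\Psi\nu=\id$ for some natural transformation $\nu:1\to FG$.
\end{theorem}

Here are Definitions 3.2 and 3.3 of \cite{Brz}, written on elements.

\begin{definition}\label{def.int}
The morphism $(f,g)$ is \emph{totally integrable} if there is a $k$-linear map $\lambda:P(C)\to A$ such that
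\begin{align}
\lambda(x\cdot a)&=\lambda(x)a,\tag{I1}\\
\lambda(c\ot\ta\ot c'\sw1)\ot c'\sw2&=\psi\big(c\sw1\ot\lambda(c\sw2\ot\ta\ot c')\big),\tag{I2}\\
\lambda(c\sw1\ot1\ot c\sw2)&=\eps(c)1,\tag{I3}\\
n\cdot a_\alpha\lambda(c^\alpha\ot\ta\ot c')&=n\cdot\lambda(c\ot f(a)\ta\ot c').\tag{I4}
\end{align}
Conditions (I1) and (I2) are imposed for $a\in A$ and $x=c\ot\ta\ot c'\in P(C)$, and (I3) for $c\in C$. Condition (I4) is imposed for $N\in\M_A$ and $n\ot c\ot a\ot\ta\ot c'\in P(N\ot C\ot A)$; its sides are evaluated using $P(N\ot C)=N\ot P(C)$.
\end{definition}

In \cite{Brz} the last condition is displayed without the factor $N$, and is used with that factor in the first computation of the proof. Section~5 compares the two forms.

\begin{definition}\label{def.coint}
The morphism $(f,g)$ is \emph{totally cointegrable} if there is a $k$-linear map $\z:\tC\to Q(\tA)=(\tA\ot C)\ot_A\tA$ such that, for all $\ta\in\tA$ and $\tc\in\tC$,
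\begin{align}
\ta_\alpha\cdot\z(\tc^\alpha)&=\z(\tc)\cdot\ta,\tag{C1}\\
\z(\tc\sw1)\ot\tc\sw2&=\rho^{Q(\tA)}(\z(\tc)),\tag{C2}\\
\kappa_\tA(\z(\tc))&=\eps(\tc)1,\tag{C3}\\
(\tpsi\ot C\ot_A\tA)(\tc\sw1\ot\z(\tc\sw2))&=\delta_\tA(\z(\tc)).\tag{C4}
\end{align}
\end{definition}

The exactness hypotheses are written in \cite{Brz} as inclusions. The proof there explains the first as saying that $G$ preserves the cokernel defining $M\ot_A\tA$, and the second is its dual. We state them in this way.

\begin{theorem}\label{thm.main}
Let $(f,g):(A,C)_\psi\to(\tA,\tC)_\tpsi$ be admissible.

\emph{(1)} If $F=-\ot_A\tA$ is separable, then $(f,g)$ is totally integrable. The converse holds if $p_M$ is a cokernel of $d_M$ in $\E$ for all $M\in\E$.

\emph{(2)} If $G=-\square_\tC C$ is separable, then $(f,g)$ is totally cointegrable. The converse holds if $j_\tM$ is a kernel of $e_\tM$ in $\tE$ for all $\tM\in\tE$.
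\end{theorem}

\begin{proof}
(1) By Lemma~\ref{lem}, linear maps $\lambda:P(C)\to A$ correspond to operations
\[
\theta_M:P(M)\to M,\qquad m\ot\ta\ot c\mapsto m\sw0\cdot\lambda(m\sw1\ot\ta\ot c).
\]
We claim that (I1)--(I4) are equivalent, in this order, to the following equalities of operations, the first of which is required for each $a\in A$:
\begin{equation}\label{eq.one}
\theta(x\cdot a)=\theta(x)\cdot a,\quad
(\theta\ot C)\rho^{P(M)}=\rho^M\theta,\quad
\theta\eta=\id,\quad
\theta d=0 .
\end{equation}
By Lemma~\ref{lem}(2) the first three can be tested on symbols. Rule (S1) gives both sides of (I1) and (I3), and the left side of (I2). By (S2) the symbol of $\rho^M\theta$ sends $c\ot\ta\ot c'$ to
\[
\theta_{A\ot C}(1\ot c\ot\ta\ot c')=(1\ot c\sw1)\cdot\lambda(c\sw2\ot\ta\ot c'),
\]
which is the right side of (I2). By Lemma~\ref{lem}(1) the fourth equality can be tested on the reduction $\theta^\flat_N\,d_{N\ot C}$, and this is the difference of the two sides of (I4). The claim follows.

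Equations \eqref{eq.one} say that the $\theta_M$ are morphisms in $\E$ with $\theta\eta=\id$ and $\theta d=0$. If $\nu$ is a natural retraction of $\Phi=p\eta$, then $\theta=\nu p$ has these properties. Conversely, if $p$ is a cokernel of $d$, such a $\theta$ factors in $\E$ as $\nu p$. Then $\nu$ is natural because $p$ is a natural epimorphism, and $\nu\Phi=\theta\eta=\id$. Theorem~\ref{thm.raf} gives (1).

(2) By Lemma~\ref{lem} for $(\tA,\tC)_\tpsi$, linear maps $\z:\tC\to Q(\tA)$ correspond to operations
\[
\theta_\tM:\tM\to Q(\tM),\qquad m\mapsto m\sw0\cdot\z(m\sw1).
\]
Conditions (C1)--(C4) are the symbols of the equalities
\begin{equation}\label{eq.two}
\theta(m\cdot\ta)=\theta(m)\cdot\ta,\quad
(\theta\ot\tC)\rho^\tM=\rho^{Q(\tM)}\theta,\quad
\kappa\theta=\id,\quad
Q(\rho^\tM)\theta=\delta\theta,
\end{equation}
and so are equivalent to them. Indeed, (S1) accounts for every term except the left sides of the first and last equalities. By the definition of a symbol and by (S2), respectively, the symbols of these two send $\tc$ to
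\[
\theta^\flat_\tA\big((1\ot\tc)\cdot\ta\big)=\ta_\alpha\cdot\z(\tc^\alpha),\qquad
\theta_{\tA\ot\tC}(1\ot\tc)=(1\ot\tc\sw1)\cdot\z(\tc\sw2).
\]
These are the left sides of (C1) and (C4).

Equations \eqref{eq.two} say that the $\theta_\tM$ are morphisms in $\tE$ with $\kappa\theta=\id$ and $e\theta=0$. If $\nu$ is a natural section of $\Psi=\kappa j$, then $\theta=j\nu$ has these properties. Conversely, if $j$ is a kernel of $e$, such a $\theta$ factors in $\tE$ as $j\nu$. Then $\nu$ is natural because $j$ is a natural monomorphism, and $\Psi\nu=\kappa\theta=\id$. Theorem~\ref{thm.raf} gives (2).
\end{proof}

\section{The role of the ground ring}

\noindent Cokernels in $\E$ are computed in $\M_k$, so the hypothesis of Theorem~\ref{thm.main}(1) is unambiguous. For kernels we have the following.

\begin{proposition}
Suppose that $j_\tM$ is a kernel of $e_\tM$ in $\M_k$ for all $\tM\in\tE$. Assume also that $\tC$ is $k$-flat, or that $g$ is bijective, or that $\tA$ is a flat left $A$-module. Then $G$ is separable if and only if $(f,g)$ is totally cointegrable.
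\end{proposition}

\begin{proof}
Only the ``if'' part needs proof. A morphism killed by $e_\tM$ factors uniquely and $\tA$-linearly through $j=j_\tM$, and the factor is colinear if $j\ot\tC$ is injective. By Theorem~\ref{thm.main} it is enough to prove this injectivity. It is clear if $\tC$ is flat. If $g$ is bijective, then $G\tM\subseteq\tM\ot C$ splits $A$-linearly, so $j$ splits.

Now let ${}_A\tA$ be flat. The map $C\ot G\tM\to C\ot(\tM\ot C)$ is injective by Definition~\ref{def.adm}(i). By flatness $C\ot j$ is injective, and by flatness again so is $Q(j)=(j\ot C)\ot_A\tA$. By (C2) and (C3), the natural map $N\ot\tC\to Q(N)$, $n\ot\tc\mapsto n\cdot\z(\tc)$, has the left inverse $(\kappa_N\ot\tC)\rho^{Q(N)}$. Hence $j\ot\tC$ is a restriction of $Q(j)$, and is injective.
\end{proof}

We turn to (I4). The form displayed in \cite{Brz} is
\begin{equation}
a_\alpha\lambda(c^\alpha\ot\ta\ot c')=\lambda(c\ot f(a)\ta\ot c')\quad\text{on }P(C\ot A).\tag{I4$_0$}
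\end{equation}

\begin{proposition}
Condition \emph{(I4)} implies \emph{(I4$_0$)}. They are equivalent in each of the following cases:

\emph{(a)} $k$ is a field, or more generally a von Neumann regular ring;

\emph{(b)} $\tC$ is $k$-flat and $C$ is a coflat left $\tC$-comodule;

\emph{(c)} $\tC=k$, or $g$ is bijective;

\emph{(d)} $\psi$ is bijective.
\end{proposition}

\begin{proof}
For the first statement take $N=A$ and $n=1$. The converse holds whenever $N\ot P(C\ot A)\to P(N\ot C\ot A)$ is onto for all $N\in\M_A$. In case (a) this is so because $N$ is $k$-flat. In case (b) the functor $P$ preserves cokernels and direct sums, and one uses a free presentation of $N$ over $k$. In case (c), $P(V)$ is $V\ot\tA\ot C$ or $V\ot\tA$. In case (d), $\psi$ identifies the comodules $C\ot A$ and $A\ot C$, and one applies Definition~\ref{def.adm}(ii) to $A$ and to $N\ot A$.
\end{proof}

The two propositions cover both morphisms to which the theorem is applied in \cite{Brz}, namely $(A,\eps)$ and $(1_A,C)$. In general, however, (I4) cannot be weakened to (I4$_0$).

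\begin{example}\label{ex.counter}
Over $k=\Z$ there is an admissible morphism such that $p_M$ is a cokernel of $d_M$ for all $M$, some $\lambda$ satisfies (I1)--(I3) and (I4$_0$), and $F$ is not separable.
\end{example}

\begin{proof}
\emph{Construction.} Let
\[
R=\Z[x]/\big(x(x-2)(x^2-1)\big),\qquad S=R[y]/\big(y^2,(x+1)y\big)=R\oplus\Z y .
\]
Both rings are free of finite rank over $\Z$. Let $g:C\to\tC$ be the dual of $S\to R$, $y\mapsto0$. Comodules over $C$ and $\tC$ are modules over $R$ and $S$, and $\tM\ot\eps$ identifies $\tM\square_\tC C=\Hom_S(R,\tM)$ with the kernel of $y$ on $\tM$. Let $f$ be the inclusion
\[
A=\Z1\oplus\Z t\oplus\Z s\ \subset\ \tA=A\oplus\Z u\oplus W,\qquad W=\Z w\oplus(\Z/2)w' .
\]
All products among $t,s,u,w,w'$ are zero, except that $t^2=t$, $ts=s$ and $tw=tw'=w'$. This product is associative.

For an $S$-module $V$, let $S$ act on $V\ot\tA$ as follows. On $V\ot1$ it acts as on $V$. On $V\ot t$, $V\ot s$ and $V\ot W$, the element $x$ acts as $2$, $1$ and $-1$ respectively, and $y$ acts as $0$. Finally,
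\[
(v\ot u)x=-v\ot u+v(2-x)\ot s,\qquad (v\ot u)y=vx\ot w .
\]
The relations of $S$ hold, since $x+1$ maps $V\ot u$ into $V\ot s$ and kills $V\ot W$.

The unit $V\to V\ot\tA$ is $S$-linear, and so is the product $(V\ot\tA)\ot\tA\to V\ot\tA$. The only case that is not immediate is $(v\ot b)\ot u$ with $b\in\{t,s,u,w,w'\}$, where we need
\[
\big((v\ot b)(2-x)\big)\cdot s=0,\qquad \big((v\ot b)x\big)\cdot w=0 .
\]
For $b=t$ these hold because $x$ acts as $2$ and $2w'=0$. The remaining $b$ span a subgroup $J$ with $Js=Jw=0$, and $V\ot J$ is stable under $x$.

The coaction so defined on $V\ot\tA$ has the form $v\ot b\mapsto v\sw0\ot\tpsi(v\sw1\ot b)$. The properties just checked give the entwining axioms for $\tpsi$, on taking $V=\tC$ and applying $\eps$. If $y$ kills $V$, it kills $V\ot A$. So $\tpsi$ restricts to an entwining $\psi$ of $A$ and $C$, and $(f,g)$ is a morphism.

\emph{Admissibility.} For an $R$-module $V$, write $V^x$ for the kernel of $x$. Then
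\[
P(V)=V\ot(A\oplus W)\ \oplus\ V^x\ot u .
\]
Condition (i) holds because $C$ is free. Condition (ii) holds because $(N\ot C)^x=\Hom(R/xR,N)=N\ot C^x$.

\emph{Exactness.} For $M\in\E$, the decomposition $\tA=A\oplus Au\oplus Aw$ gives
\[
FM=M\oplus M/(Mt+Ms)\oplus M/(2Mt+Ms).
\]
The operator $y$ kills the outer summands and maps the second to the third by $m\mapsto mx$. Let $M[2]=\{m\in M: 2m=0\}$. We have $(mt+m's)x=2mt+m's$, with $t^2=t$ and $st=0$. Hence $x$ maps $Mt+Ms$ onto $2Mt+Ms$ with kernel $M[2]t$. As abelian groups, and naturally in $M$, it follows that
\[
GFM=M\ \oplus\ M^x/M[2]t\ \oplus\ M/(2Mt+Ms).
\]
The sequence $M\ot A\ot A\to M\ot A\to M\to0$ in $\E$ is split exact in $\M^C$. It therefore stays exact under $(-)^x$ and $(-)[2]$. Cokernels commute with cokernels, so it stays exact under $GF$. Thus $p_M$ is a cokernel of $d_M$.

\emph{The map $\lambda$.} Define a right $A$-linear map $\pi:\tA\to A$ by $\pi|_A=\id$, $\pi(u)=s$ and $\pi(W)=0$. The operation $\theta_M:P(M)\to M$, $m\ot b\mapsto m\cdot\pi(b)$, is $A$-linear and satisfies $\theta\eta=\id$. It commutes with $x$: this is clear on $M\ot(A\oplus W)$, and for $m\in M^x$ we have
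\[
\theta\big((m\ot u)x\big)=-ms+2ms=(ms)x .
\]
By the equivalences for \eqref{eq.one}, its symbol $\lambda(c\ot b)=\eps(c)\pi(b)$ satisfies (I1)--(I3). Since $C$ is torsion-free, $(C\ot A)^x=C^x\ot1$. So $P(C\ot A)$ is spanned by tensors $c\ot a\ot b$ with $a=1$ or $b\in A\oplus W$. For these $a\pi(b)=\pi(ab)$, which gives (I4$_0$).

\emph{Failure of separability.} Suppose that $\nu$ is a natural retraction of $\Phi$. Let $M=(R/xR)\ot A$. This is $A$, with $x$ acting on $1,t,s$ by the scalars $0,2,1$. The element $\xi=1\ot_Au$ lies in $GFM$, and $\xi(x+1)=2\Phi_M(s)$. Hence $\nu_M(\xi)(x+1)=2s$, which forces $\nu_M(\xi)=s$. The map $h:M\to M/2M$, $a\mapsto ta$, is a morphism in $\E$, and
\[
GF(h)(\xi)=t\ot_Au=1\ot_Atu=0 .
\]
By naturality $h(s)=0$. But $h(s)=s\neq0$ in $M/2M$, a contradiction.
\end{proof}

\end{document}
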